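\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Eta remainder and chains]{Chain recurrence and the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the remainder in the semiclassical limit formula for the eta invariant of a contact manifold by the integral of the reciprocal return time of Reeb pseudo-orbits. The Riemannian metric is arbitrary, no Ehrenfest time intervenes, and the constant is sharp. This extends a theorem of Savale for strongly suitable metrics. It improves his remainder for Anosov flows, and a refinement improves his exponent for elliptic flows on lens spaces.
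\end{abstract}
\maketitle

\section{Introduction}

The eta invariant \cite{APS} measures the asymmetry of the spectrum of a Dirac operator. It jumps whenever an eigenvalue crosses zero, so its asymptotics depend on fine information about small eigenvalues. For Dirac operators coupled to a large multiple of a contact form, the problem arose in Taubes's proof of the Weinstein conjecture in dimension three \cite{Ta}. It was taken up by Tsai \cite{Ts} and Savale \cite{S1,S2,S3,S4}. Under a restriction on the metric, Savale found the limit of the rescaled eta invariant. In \cite[Thm. 1]{S4} he bounded the remainder by volumes of recurrence sets, up to a fraction of the Ehrenfest time. In this article we remove both the restriction on the metric and the Ehrenfest time, and we determine the best constant.

The setting is as follows. Let $(X,g)$ be a closed Riemannian spin manifold of dimension $n=2m+1\geq3$, oriented by a contact form $a$. Let $R$ be the Reeb field and $\Phi_t=e^{tR}$ its flow. A Hermitian line bundle $L$ with unitary connection $A_0$ gives the coupled Dirac operators
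\[
D_h=hD_{A_0}+ic(a):C^\infty(X;S\otimes L)\to C^\infty(X;S\otimes L),\qquad h\in(0,1].
\]
Write $j'=j+m$. At each point there is an \emph{adapted} orthonormal basis $e_0=R/|R|,e_1,\dots,e_{2m}$, meaning one in which
\[
da=\sum_{j=1}^m\mu_j\,e^j\wedge e^{j'},\qquad 0<\mu_1\leq\dots\leq\mu_m.
\]
The metric is called \emph{strongly suitable} in \cite{S3,S4} if the $\mu_j$ are constant, and \emph{suitable} in \cite{S2} if their ratios are. We assume neither. With $R^\flat=g(R,\cdot)$, set
\[
\kappa=\sum_{j=1}^m dR^\flat(e_j,e_{j'}),\quad d\mathsf v=\frac{a\wedge(da)^m}{(2\pi)^m\,m!},\quad \mathsf V=\int_Xd\mathsf v,\quad \mathsf E=-\frac1{4\pi}\int_X\kappa\,d\mathsf v .
\]
The function $\kappa$ is smooth and independent of the basis. The number $\mathsf E$ is the leading term of \cite{S3,S4}.\footnote{The integrand $\tr|\mathfrak J|^{-1}(\nabla\mathfrak J)^0$ used there equals $\kappa$ up to sign. The overall sign of $\eta$ depends on the choice of Clifford module. Our choice \eqref{eq:conv} gives the value $-\frac m2(2\pi)^{-m-1}\vol(X)$ stated there for metric contact manifolds.} Our subject is the remainder
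\[
\cR(h)=h^m\eta(D_h)-\mathsf E .
\]

Fix a Riemannian distance $d$ on $X$. Let $T_0>0$ be a lower bound for the periods of closed Reeb orbits, for instance the shortest period, and put $t_0=T_0/4$. A \emph{closed $\varepsilon$-chain at $x$} consists of a step $\tau\in[t_0,2t_0]$ and points $x=x_0,x_1,\dots,x_N=x$, $N\geq1$, such that
\[
d(x_j,\Phi_\tau x_{j-1})\leq\varepsilon,\qquad 1\leq j\leq N .
\]
Its duration is $N\tau$. The \emph{chain return time} $T_\varepsilon(x)\in[t_0,\infty]$ is the least duration of such a chain. It is lower semicontinuous in $x$.

\begin{thm}\label{thm:main}
Let $a$ be a contact form and $g$ any Riemannian metric. For each $\delta\in(0,\frac12)$ there is a constant $C$ such that, for $h$ small and $\varepsilon=h^\delta$,
\[
|\cR(h)|+h^m\dim\ker D_h\leq\bigl(1+Ch^{1/2}\bigr)\int_X\frac{d\mathsf v}{T_\varepsilon}+Ch .
\]
\end{thm}

We prove the estimate pointwise on $X$ (Proposition \ref{prop:point}). The first consequence needs no hypothesis on the flow.

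\begin{cor}\label{cor:DG}
Let $T_{\rm per}(x)\in(0,\infty]$ be the primitive period of $x$. For any metric,
\[
\limsup_{h\to0}\bigl(|\cR(h)|+h^m\dim\ker D_h\bigr)\leq\int_X\frac{d\mathsf v}{T_{\rm per}} .
\]
In particular $\eta(D_h)=O(h^{-m})$. If the closed orbits have measure zero, then $h^m\eta(D_h)\to\mathsf E$.
\end{cor}

For the comparison with \cite{S4}, let $\Lambda_{\max}=\limsup_{t\to\infty}t^{-1}\ln\sup_X|d\Phi_t|$ and
\[
S_{T,\varepsilon}=\{x\in X:\ d(\Phi_tx,x)\leq\varepsilon\text{ for some }t\in[T_0/2,T]\}.
\]
Let $S^e_{T,\varepsilon}$ be the closed $\varepsilon$-neighborhood of this set. Call the flow \emph{isometric} if it preserves some Riemannian metric, not necessarily $g$.

\begin{cor}\label{cor:rec}
Let $g$ be any metric, $c,\ell>0$, $\delta\in[0,\frac12)$ and $\varepsilon=ch^\delta$.
\begin{enumerate}
\item If $0<T\leq(\frac12-\delta)|\ln h|/(\Lambda_{\max}+\ell)$, then
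\[
|\cR(h)|\leq\mathsf VT^{-1}+O\bigl(\vol S_{T,\varepsilon}+h^{1/2}\bigr).
\]
\item If $d\Phi_t$ is bounded for $t\geq0$, then for all $T>0$ and each $0<\beta<\frac12-\delta$,
\[
|\cR(h)|\leq\mathsf VT^{-1}+O\bigl(T^{-2}+\vol S_{T,\varepsilon}+h^{\beta}\bigr).
\]
If the flow is isometric, this holds for each $0<\beta<1-\delta$.
\end{enumerate}
\end{cor}

This extends \cite[Thm. 1]{S4} to all metrics, with two qualifications. First, the coefficient of $T^{-1}$ printed there is $(4\pi)^{-n/2}\det|\mathfrak J|$, which has no volume factor. Proposition \ref{prop:sharp} shows that $\mathsf V$ cannot be lowered in general, even for metric contact manifolds. We therefore read that coefficient as $\mathsf V$ in all comparisons. Second, for bounded $d\Phi_t$ the statement in \cite{S4} has no term $h^\beta$, and we do not recover it in that literal form. The proof in \cite[\S4.2]{S4} does carry an error $h^{1/2-\delta}$, and a similar term appears in the statement of the scalar analogue \cite[Thm. 1]{S5}.

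In examples, chains reach longer times than Corollary \ref{cor:rec} allows.

\begin{cor}\label{cor:anosov}
If the Reeb flow is Anosov, with topological entropy $\mathtt h_{\rm top}$, then for any metric
\[
|\cR(h)|\leq\frac{\mathtt h_{\rm top}}{m}\,\mathsf V\,|\ln h|^{-1}+o\bigl(|\ln h|^{-1}\bigr).
\]
\end{cor}

In place of $1/m$, the factor in \cite[Cor. 3]{S4} is $16/n$, and $4/n$ is obtained there conditionally on a conjecture about entropy. Note that $1/m<4/n$.

Next let $\mathbf a=(a_0,\dots,a_m)$ be positive reals, not all rational multiples of one number. Consider the ellipsoid $E(\mathbf a)=\{\sum a_j|z_j|^2=1\}\subset\mathbb C^{m+1}$ with the contact form $\sum(x_jdy_j-y_jdx_j)$. A lens space is its quotient by a free diagonal action of $\ZZ_q$. Let $\nu$ be the irrationality exponent of $\mathbf a$, recalled in \S\ref{ss:dio}.

\begin{cor}\label{cor:lens}
On a spin lens space $E(\mathbf a)/\ZZ_q$ with $\nu<\infty$, and for any metric,
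\[
\cR(h)=O(h^\beta)\qquad\text{for all }\beta<\min\Bigl\{\frac1\nu,\frac1{2\nu-2}\Bigr\}.
\]
\end{cor}

This exceeds the exponent $1/(2\nu-1)$ of \cite[Cor. 4]{S4} for every $\nu$. For almost all $\mathbf a$ it replaces $m/(m+2)$ by $m/(m+1)$. In the last example $d\Phi_t$ is unbounded, so \cite[Thm. 1]{S4} is confined to logarithmic times.

\begin{cor}\label{cor:torus}
Let $X$ be the unit cosphere bundle of $\RR^{m+1}/\ZZ^{m+1}$ with its Liouville form. For any metric on $X$, one has $\cR(h)=O(h^\beta)$ for all $\beta<m/(4m+4)$.
\end{cor}

The bound $\eta(D_h)=O(h^{-m})$ was known for suitable metrics \cite{S2}, which include all metrics when $n=3$. For general metrics in dimension $n\geq5$, the best earlier bound known to us is $o(h^{-n/2})$ \cite{S1}. For scalar operators, remainder estimates in terms of recurrence go back to \cite{DG,Be,Vo}; see also \cite{CG,S5}.

Suitability enters \cite{S2,S3,S4} through a Birkhoff normal form. We use no normal form. Our starting point is that spinors of low energy lie, up to $O(h^{1/2})$, in one eigenbundle of $c(R)$. In dimension three this is an estimate of Tsai \cite[\S2.3]{Ts}, and its even-dimensional relative is the spectral gap of \cite{MM}. On that eigenbundle the velocity of a Dirac wave is the unit Reeb field. A commutator argument, of a kind familiar in scattering theory \cite{HSS}, then shows that waves follow the flow with an error $O(h^{1/2})$ per unit time. This statement concerns only positions, so it can be iterated, and this is how chains arise. The local expansion uses rescaling, as in \cite[\S7]{S2}. Its second term was computed in \cite[\S7]{S3} for strongly suitable metrics; we find it in general by a symmetry argument. The sharp constant comes from Beurling's extremal function \cite{Va}.

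Section \ref{s:prelim} contains preliminaries and Section \ref{s:local} the local trace expansion. Section \ref{s:prop} proves the propagation estimates and Section \ref{s:eta} proves Theorem \ref{thm:main}. The corollaries and the sharpness of the constant are treated in Section \ref{s:ex}.

\section{Preliminaries}\label{s:prelim}

Throughout, $h$ is small and
\[
s=h^{1/2},\qquad D=h^{-1}D_h,\qquad P=sD .
\]
Constants are independent of $h$ and of the points of $X$ involved. Kernels are taken with respect to the Riemannian density $dx$.

\subsection{Spectral invariants of the Dirac operator}

In an adapted basis put $\sigma_l=ic(e^l)$ and $\gamma_j=i\sigma_j\sigma_{j'}$. These are Hermitian involutions, and the $\gamma_j$ commute with each other and with $\sigma_0$. Of the two irreducible Clifford modules we use the one with
\begin{equation}\label{eq:conv}
\sigma_0=\gamma_1\cdots\gamma_m .
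\end{equation}
The other replaces $D$ by $-D$.

Let $\phi_t(\lambda)=\lambda e^{-t\lambda^2}$. For a Dirac operator coupled to a unitary connection on a closed odd-dimensional manifold, Bismut and Freed \cite[\S2]{BF} showed that
\begin{equation}\label{eq:BF}
\tr\phi_t(D)(x,x)=O(t^{1/2})\quad\text{as }t\to0,\text{ uniformly in }x .
\end{equation}
Consequently
\[
\eta(D_h)=\int_X\eta_h(x)\,dx,\qquad\eta_h(x)=\int_0^\infty\tr\phi_t(P)(x,x)\frac{dt}{\sqrt{\pi t}} .
\]
We write $k_h(x)$ for the pointwise trace of the projection onto $\ker D_h$.

Both $\eta(D_h)$ and $\dim\ker D_h$ are conformal invariants; see \cite[\S2.1]{Ts} for references. Indeed, the Dirac operator $D^r$ of $e^{2ru}g$ is unitarily equivalent to $e^{-ru/2}De^{-ru/2}$ \cite{Hi}. Its kernel thus has constant dimension. By the variation formula, $\partial_r\eta(D^r)$ is a multiple of $\lim_{t\to0}t^{1/2}\tr(u\phi_t(D^r))$, which vanishes by \eqref{eq:BF}. The function $\kappa$ is also conformally invariant, because $d(e^{2u}R^\flat)=e^{2u}dR^\flat$ on $R^\perp$. Keeping the distance $d$ unchanged, \emph{we assume from now on that $|R|=1$.} Then
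\begin{equation}\label{eq:rho}
d\mathsf v=2\pi\varrho\,dx,\qquad\text{where }\varrho=(2\pi)^{-m-1}\mu_1\cdots\mu_m .
\end{equation}

\subsection{The rescaled calculus}

Let $\pi_\pm=\frac12(1\pm\sigma_0)$. Let $\nabla^h$ be the connection on $S\otimes L$ induced by $A_0+\frac iha$, and set $\nabla=\pi_+\nabla^h\pi_++\pi_-\nabla^h\pi_-$. This unitary connection commutes with $\pi_\pm$ and differs from $\nabla^h$ by an $h$-independent term. Its curvature is $\frac ihda$ plus an $h$-independent term.

Let $\cD^r$ be the class of operators $\sum_{j\leq r}b_j\cdot(s\nabla)^j$ whose coefficient tensors are bounded in $C^\infty$, uniformly in $h$ and in any further parameters. Thus $P\in\cD^1$. Let $H^r$, $r\in\ZZ$, be the Sobolev space with norm $\|v\|_r=\|(1+P^2)^{r/2}v\|$. The operator $P$ is the Dirac operator of the metric $s^{-2}g$. In that metric the injectivity radius is bounded below, and all curvatures are bounded with their derivatives, uniformly in $h$. The elliptic and Sobolev estimates on unit balls are therefore uniform. Hence elements of $\cD^j$ are uniformly bounded $H^{r+j}\to H^r$, and
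\begin{equation}\label{eq:sob}
\sup_X|v|\leq Cs^{-n/2}\|v\|_n .
\end{equation}

\begin{lem}\label{lem:gap}
Let $Q=\pi_+P^2\pi_++\pi_-P^2\pi_-$ and $\mu_*=\min_X\mu_1$. Then $P^2-Q\in s\cD^1$, and $Q\geq\mu_*$ on the range of $\pi_-$.
\end{lem}

\begin{proof}
The Lichnerowicz formula gives
\begin{equation}\label{eq:lich}
P^2=s^2\nabla^*\nabla-\sum_j\mu_j\gamma_j\mod s\cD^1 .
\end{equation}
The two displayed terms commute with $\pi_\pm$, which proves the first claim.

The complex structure $J$ on $R^\perp$ with $Je_j=e_{j'}$ is smooth, since it comes from the polar decomposition of $da$. Integration by parts and the formula for the curvature give
\[
is^2\int_X\sum_{l=1}^{2m}\langle\nabla_{Je_l}v,\nabla_{e_l}v\rangle\,dx=\int_X\sum_j\mu_j|v|^2dx+O(s\|v\|_1^2).
\]
The left side has modulus at most $\|s\nabla v\|^2$. On the range of $\pi_-$ we have $\sum\mu_j\gamma_j\leq\sum\mu_j-2\mu_*$, by \eqref{eq:conv}. For $v=\pi_-v$, \eqref{eq:lich} now yields
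\[
\langle Qv,v\rangle=\|Pv\|^2\geq2\mu_*\|v\|^2-Cs\bigl(\|v\|^2+\|Pv\|^2\bigr).
\]
The second claim follows for small $s$.
\end{proof}

We put $I=(-\sqrt{\mu_*},\sqrt{\mu_*})$. A \emph{cutoff} is an even function $\chi\in C_c^\infty(I;[0,1])$ equal to $1$ near $0$.

\subsection{Diophantine approximation}\label{ss:dio}

The exponent $\nu$ of $\mathbf a$ is the infimum of those $\nu'$ for which
\begin{equation}\label{eq:dio}
\dist(t\mathbf a,\ZZ^{m+1})\geq c\,t^{1-\nu'}\qquad\text{for all }t\geq1,
\end{equation}
with some $c>0$. The left side never vanishes for $t>0$, so the threshold $1$ may be replaced by any positive number. The exponent is unchanged by scaling and by $GL_{m+1}(\mathbb Q)$. It is therefore also the exponent of the tuple used in \cite[Cor. 4]{S4}. Dirichlet's theorem gives $\nu\geq1+1/m$, and equality holds for almost all $\mathbf a$.

\section{Local trace expansion}\label{s:local}

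\begin{prop}\label{prop:local}
There are tempered distributions $u_{j,x}$ on $\RR$, of parity $(-1)^j$ and bounded uniformly in $x\in X$, with the following properties.
\begin{enumerate}
\item For each $N$ there is a continuous seminorm $|\cdot|_N$ on $\cS(\RR)$ such that
\[
\Bigl|s^n\tr\phi(P)(x,x)-\sum_{j<N}s^ju_{j,x}(\phi)\Bigr|\leq s^N|\phi|_N .
\]
\item Uniformly for $0<t\leq1$, one has $s^n\tr\phi_t(P)(x,x)=s\,u_{1,x}(\phi_t)+O(s^3)$.
\item On $I$ one has $u_{0,x}=\varrho(x)\,d\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Take normal coordinates at $x$ from an adapted basis, and trivialize the bundles by radial parallel transport. After dilating the coordinates by $s$, the operator $P$ becomes
\[
P_s=-i\sum_{l,j}\sigma_l\,w_l^j(sy)\bigl(\partial_{y_j}+s\Gamma_j(sy)+is^{-1}\alpha_j(sy)\bigr).
\]
Here $w_l^j=\delta_l^j+O(|y|^2)$ is the orthonormal frame, and $\Gamma=O(|y|)$ comes from the spin connection and $A_0$. With $\Omega_{plj}=(\nabla_{e_p}da)(e_l,e_j)$ at $x$,
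\begin{equation}\label{eq:alpha}
\alpha_j(y)=\tfrac12\sum_l y_l\,da(e_l,e_j)+\tfrac13\sum_{p,l}y_py_l\,\Omega_{plj}+O(|y|^3).
\end{equation}
Extend the undilated metric, frame and connection forms to $\RR^n$ so that they are standard outside a compact set. Then $P_s$ is a self-adjoint Dirac operator on $\RR^n$ for all $s\in[-1,1]$. Its coefficients are smooth in $(s,y)$, and all their derivatives grow at most polynomially in $y$.

Set $\Theta(s,\phi)=\tr\phi(P_s)(0,0)$. We claim that $\Theta$ is smooth in $s$, with each derivative bounded by a seminorm of $\phi$. The group $e^{-itP_s}$ is unitary, commutes with $P_s$, and enlarges supports by at most $C|t|$. Consider its action on sections supported in $|y|\leq\rho$, in any ordinary Sobolev space $W^{r,2}$. By elliptic estimates and duality, its norm is polynomially bounded in $\rho$ and $t$. Duhamel's formula then bounds $\partial_s^je^{-itP_s}\delta_0$ in $W^{-n-j,2}$, polynomially in $t$. Put $v_\phi=\phi(P_s)\delta_0$. By Fourier inversion, $\partial_s^jv_\phi$ is bounded in $W^{-n-j,2}$ by a seminorm of $\phi$. Now differentiate the identities $P_s^Nv_\phi=v_{\lambda^N\phi}$ in $s$. Elliptic regularity and induction on $j$ give bounds of the same kind in every $W^{r,2}_{\rm loc}$. This proves the claim.

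By finite propagation speed, $s^n\tr\phi(P)(x,x)=\Theta(s,\phi)$ if $\hat\phi$ is supported in $[-c/s,c/s]$, for a small $c>0$. Any $\phi$ differs from such a function by $O(s^\infty)$ in $\cS$, and both sides are bounded by a seminorm. Taylor's formula now gives (1), with $u_{j,x}=\partial_s^j\Theta(0,\cdot)/j!$. The map $y\mapsto-y$ conjugates $P_{-s}$ to $-P_s$, which gives the parity.

For (2), note that as $t\to0$ the part of $\hat\phi_t$ outside a fixed neighborhood of $0$ is $O(t^\infty)$ in $\cS$. So $s^n\tr\phi_t(P)(x,x)=\Theta(s,\phi_t)+O(s^\infty)$ uniformly for $t\leq1$. For the same reason we may replace $P_s$ by a smooth family of Dirac operators on a torus that agrees with it near $0$. This changes $\Theta(s,\phi_t)$ and its $s$-derivatives by $O(t^\infty)$. On the torus the small time heat expansion can be differentiated in $s$ \cite[\S2.7]{BGV}. By \eqref{eq:BF}, its terms of order below $t^{1/2}$ vanish for every $s$. Hence $\partial_s^3\Theta(s,\phi_t)$ is bounded for $t\leq1$. Since $\Theta(s,\phi_t)$ is odd in $s$, (2) follows.

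Finally, $P_0=-i\sigma_0\partial_{y_0}+D'_\mu$. Here $D'_\mu$ is the Dirac operator on $\RR^{2m}$ with constant field $\sum\mu_jdy_j\wedge dy_{j'}$, and it anticommutes with $\sigma_0$. Mehler's formula reads
\begin{equation}\label{eq:mehler}
e^{-t(D'_\mu)^2}(0,0)=\prod_{j=1}^m\frac{\mu_j\,e^{t\mu_j\gamma_j}}{4\pi\sinh t\mu_j}.
\end{equation}
So the kernel of $D'_\mu$ lies in $\{\sigma_0=1\}$ and has density $\prod(\mu_j/2\pi)$. The rest of the spectrum of $(D'_\mu)^2$ lies in $[2\mu_1,\infty)$. A Fourier transform in $y_0$ gives (3).
\end{proof}

\begin{prop}\label{prop:u1}
Let $\kappa_j=dR^\flat(e_j,e_{j'})$. Then
\begin{equation}\label{eq:u1}
u_{1,x}(\phi_t)=-\frac\varrho2\sqrt{\pi t}\,\sum_{j=1}^m\kappa_j\Bigl(\frac1{\mu_jt^2}-\frac{\mu_j}{\sinh^2t\mu_j}\Bigr).
\end{equation}
Consequently $\int_0^\infty u_{1,x}(\phi_t)\,(\pi t)^{-1/2}dt=-\frac12\varrho\kappa$.
\end{prop}

\begin{proof}
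By \eqref{eq:alpha}, $\partial_sP_s|_{s=0}=\frac13\sum y_py_l\Omega_{plj}\sigma_j$. Duhamel's formula shows that $u_{1,x}(\phi_t)=\mathcal L(\Omega)$, for a linear form $\mathcal L$ depending only on $\mu$ and $t$. Rotating the planes $(e_j,e_{j'})$ only changes the adapted basis, so $\mathcal L$ is invariant under these rotations. It is therefore a combination of the components
\[
\Omega_{0jj'},\qquad\Omega_{jj'0}-\Omega_{j'j0},\qquad\Omega_{jj0}+\Omega_{j'j'0}.
\]

Choose matrices with $\sigma_0,\dots,\sigma_m$ real and the $\sigma_{j'}$ imaginary. Let $\iota$ be the reflection of all the coordinates $y_{j'}$. Complex conjugation followed by $\iota^*$ transforms the flat Dirac operator with potential $\alpha$ into minus the one with potential $-\iota^*\alpha$. The map $-\iota^*$ fixes the linear part of \eqref{eq:alpha}. As $\phi_t$ is real and odd, we get $\mathcal L(\Omega)=-\mathcal L(-\iota^*\Omega)=\mathcal L(\iota^*\Omega)$. This excludes the first two kinds of component. Differentiating $da(\cdot,R)=0$ gives $\Omega_{jj0}+\Omega_{j'j'0}=-\mu_j\kappa_j$. Hence
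\[
u_{1,x}(\phi_t)=\sum_jc_j(\mu,t)\kappa_j
\]
with universal coefficients $c_j$.

The argument so far is local, and it uses only that the unit field $e_0$ spans the kernel of the magnetic field. We may thus compute the $c_j$ on a Heisenberg group. For $b\in\RR^m$ let $\alpha_b=\frac12\sum b_j(y_jdy_{j'}-y_{j'}dy_j)$. Give $\RR^n$ the orthonormal coframe $dy_0+\alpha_b,dy_1,\dots,dy_{2m}$ and the connection $d+\frac ih\alpha_\mu$. Then $\kappa_j=b_j$. The only nonzero brackets of the frame are $[e_j,e_{j'}]=-b_je_0$. By Koszul's formula, the spin connection contributes the constant term
\begin{equation}\label{eq:Z}
Z=-\tfrac14\sum_jb_j\sigma_0\gamma_j
\end{equation}
to the Dirac operator. After dilation, $P$ becomes $P^\sharp_s+sZ$, where $P^\sharp_s$ acts on the Fourier mode $e^{i\xi y_0}$ as $\sigma_0\xi+D'_{\mu-s\xi b}$. The smoothness argument in the preceding proof applies to the family $P^\sharp_s+s'Z$, since its coefficients are polynomial and supports grow polynomially in time. We may therefore add the first variations in $s$ and $s'$.

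By \eqref{eq:conv} and \eqref{eq:mehler},
\begin{align*}
\tr\phi_t(P^\sharp_s)(0,0)&=\frac1{(2\pi)^{m+1}}\int\xi e^{-t\xi^2}\prod_j(\mu_j-s\xi b_j)\,d\xi\\
&=-s\,\frac\varrho2\sqrt{\pi t}\sum_j\frac{b_j}{\mu_jt^2}+O(s^3).
\end{align*}
The functional $K\mapsto\tr K(0,0)$ is cyclic on operators commuting with magnetic translations. So the variation in $s'$ is
\begin{align*}
\tr Z\phi_t'(P_0)(0,0)&=-\frac\varrho4\sum_jb_j\,(1+2t\partial_t)\Bigl(\sqrt{\pi/t}\,\coth t\mu_j\Bigr)\\
&=\frac\varrho2\sqrt{\pi t}\sum_j\frac{b_j\mu_j}{\sinh^2t\mu_j}.
\end{align*}
This proves \eqref{eq:u1}. The bracket in \eqref{eq:u1} is the derivative of $\coth t\mu_j-(t\mu_j)^{-1}$, which runs from $0$ to $1$. This gives the integral.
\end{proof}

\section{Propagation along the Reeb flow}\label{s:prop}

For $\phi\in C_c^\infty(I)$, let $K^\phi_t(y,x)$ be the kernel of $\phi(P)e^{-itD}$. In \S\ref{ss:comm} and \S\ref{ss:kernel}, the time $t$ ranges over $[-2t_0,2t_0]$ in general, and over $\RR$ if the flow is isometric. In both cases the maps $\Phi_t$ are bounded in $C^\infty$; in the second, this is because they lie in a compact Lie group.

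\subsection{Commutator estimates}\label{ss:comm}

Let $f$ range over a bounded subset of $C^\infty(X;\RR)$ and put $f_t=f\circ\Phi_{-t}$. Let $\Xi$ be the section of $\ker a$ with $da(\Xi,\cdot)=df_t-(Rf_t)a$. Since the flow preserves $a$,
\begin{equation}\label{eq:transport}
\partial_tf_t=-Rf_t,\qquad\partial_t\Xi=-[R,\Xi].
\end{equation}
We use the following version of the Kostant--Souriau operator of $f_t$:
\[
F=f_t-ih\bigl(\nabla_\Xi+\tfrac12\operatorname{div}\Xi\bigr),\qquad A=s^{-1}F,\qquad\Delta=[A,\,\cdot\,].
\]
The operator $A$ is symmetric and commutes with $\pi_\pm$, and $A-f_t/s\in\cD^1$. (For Theorem \ref{thm:main}, multiplication by $f_t$ would do. The correction gains a factor $s$ for isometric flows.) For a vector field $Y$, the curvature of $\nabla$ gives
\begin{equation}\label{eq:comm}
[\nabla_Y,F]=a(Y)Rf_t-ih\nabla_{[Y,\Xi]}\mod h\cD^0 .
\end{equation}
Also $[F,b]=-ih\nabla_\Xi b$ for an endomorphism $b$. Hence $\Delta$ preserves each $\cD^r$. It also preserves the class
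\[
\cN=\{B\in\cD^1:\ \pi_+B\pi_+\in s\cD^1\}.
\]
Writing $B=\pi_+B\pi_++B\pi_-+\pi_-B\pi_+$, we see that every $B\in\cN$ satisfies
\begin{equation}\label{eq:N}
|\langle Bv,w\rangle|\leq C\bigl(s\|v\|_1\|w\|+\|\pi_-v\|_1\|w\|+\|v\|_1\|\pi_-w\|\bigr).
\end{equation}

\begin{lem}\label{lem:G}
The operator $G=\partial_tF+i[D,F]$ has the form $G=(Rf_t)G_0+sG_1$, with $G_0,G_1\in\cN$.
\end{lem}

\begin{proof}
In a local orthonormal frame with $e_0=R$, we have $iD=\sum\sigma_l\nabla_{e_l}$ modulo $\cD^0$, and $\nabla\sigma_0=0$. By \eqref{eq:transport} and \eqref{eq:comm}, modulo $h\cD^0$,
\begin{align*}
G={}&(Rf_t)\bigl(ic(a)-1\bigr)-ih(\sigma_0-1)\nabla_{[R,\Xi]}\\
&-ih\sum_{l\geq1}\bigl(\sigma_l\nabla_{[e_l,\Xi]}-(\nabla_\Xi\sigma_l)\nabla_{e_l}\bigr).
\end{align*}
For $l\geq1$, both $\sigma_l$ and $\nabla_\Xi\sigma_l$ anticommute with $\sigma_0$. Since $a(R)=1$, every displayed term vanishes when placed between two factors $\pi_+$. Take $G_0=ic(a)-1$.
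\end{proof}

\begin{lem}\label{lem:HS}
Let $l,r\geq0$. For $\phi\in C_c^\infty(\RR)$, and for a cutoff $\chi$,
\[
\|\Delta^l\phi(P)\|_{H^{-r}\to H^r}\leq C,\qquad\|\pi_-\Delta^l\chi(P)\|_{L^2\to H^1}\leq Cs .
\]
\end{lem}

\begin{proof}
For bounded nonreal $z$, the resolvent $(P-z)^{-1}$ gains one derivative, with norm $O(|\operatorname{Im}z|^{-1})$. The operator $\Delta^l(P-z)^{-1}$ is a sum of products in which at most $l+1$ resolvents alternate with factors $\Delta^jP\in\cD^1$. So it gains one derivative, with norm $O(|\operatorname{Im}z|^{-l-1})$. By the Helffer--Sj\"ostrand formula, $\Delta^l\phi(P)$ gains one derivative with bounded norm. Now write $\phi=\phi\,\psi^{2r}$, with $\psi\in C_c^\infty$ equal to $1$ on the support of $\phi$. The Leibniz rule gives the first bound.

For the second, write $\chi(\lambda)=\psi(\lambda^2)$ with $\psi\in C_c^\infty(-\infty,\mu_*)$. By Lemma \ref{lem:gap}, $\pi_-\psi(Q)=0$. Therefore
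\[
\pi_-\Delta^l\chi(P)=\pi_-\Delta^l\bigl(\psi(P^2)-\psi(Q)\bigr).
\]
By the same lemma,
\[
(P^2-z)^{-1}-(Q-z)^{-1}=s\,(Q-z)^{-1}B\,(P^2-z)^{-1},\qquad B\in\cD^1 .
\]
Both resolvents map $L^2\to H^2$ with norm $O(|\operatorname{Im}z|^{-1})$. Moreover $\Delta^jP^2,\Delta^jQ\in\cD^2$ and $\Delta^jB\in\cD^1$. So $\Delta^l$ of the right side is $O(s|\operatorname{Im}z|^{-l-2})$ from $L^2$ to $H^2$. Apply the Helffer--Sj\"ostrand formula again.
\end{proof}

\subsection{Kernel bounds}\label{ss:kernel}

\begin{prop}\label{prop:kernel}
Let $\phi\in C_c^\infty(I)$.
\begin{enumerate}
\item For $|t|\leq2t_0$ and every $N$,
\[
|K_t^\phi(y,x)|\leq C_Ns^{-n}\bigl(1+s^{-1}d(y,\Phi_tx)\bigr)^{-N}.
\]
\item Let the flow be isometric, $\delta\in(0,\frac12)$ and $|t|\leq h^{-\delta}$. Then $K^\phi_t(y,x)=O(h^\infty)$, unless $d(y,\Phi_{t'}x)\leq Ch^\delta$ for some $t'$ with $|t'-t|\leq t_0/2$.
\end{enumerate}
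\end{prop}

\begin{proof}
Let $\delta_x$ be the Dirac mass at $x$ times a unit spinor, and put $u=u(t)=\phi(P)e^{-itD}\delta_x$. Suppose that $f(x)=0$, and define the moments
\[
M_N(t)^2=\sum_{j\leq N}\|A^ju\|^2 .
\]
Choose a cutoff $\chi$ with $\chi\phi=\phi$, so that $u=\chi(P)u$. The identity $A^j\chi(P)=\sum_l\binom jl\Delta^l(\chi(P))A^{j-l}$ and Lemma \ref{lem:HS} give
\begin{equation}\label{eq:mom}
\|A^ju\|_r\leq CM_j,\qquad\|\pi_-A^ju\|_1\leq CsM_j .
\end{equation}

Commutation with $f_t/s$ preserves each $\cD^r$, as does $\Delta$. Hence $A^j$ is a sum of terms $B(f_t/s)^l$, and $(f_t/s)^j$ is a sum of terms $BA^l$, with $l\leq j$ and $B\in\cD^{j}$. Since $f\delta_x=0$, the first expansion and \eqref{eq:sob} give $\|A^j\delta_x\|_{-n-j}\leq Cs^{-n/2}$ at $t=0$. Commuting powers of $A$ through $\phi(P)$, we obtain $M_N(0)\leq C_Ns^{-n/2}$.

The moment $M_0$ is constant in time. For $j\geq1$,
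\begin{equation}\label{eq:deriv}
\frac d{dt}\|A^ju\|^2=\frac2s\operatorname{Re}\sum_{l=0}^{j-1}\binom j{l+1}\bigl\langle\Delta^l(G)A^{j-1-l}u,A^ju\bigr\rangle .
\end{equation}
By Lemma \ref{lem:G}, $\Delta^lG\in\cN$. By \eqref{eq:N} and \eqref{eq:mom}, each inner product is thus $O(sM_{j-1}M_j)$. It follows that $|M_N'|\leq CM_{N-1}$, and by induction $M_N\leq C_Ns^{-n/2}\langle t\rangle^N$. The second expansion above and \eqref{eq:mom} now give
\begin{equation}\label{eq:weight}
\|(f_t/s)^Nu\|_r\leq CM_N(t)\leq Cs^{-n/2}\langle t\rangle^N .
\end{equation}
Take for $f$ the coordinates of a fixed embedding of $X$ in Euclidean space, translated to vanish at $x$. The largest of the numbers $|f_t(y)|$ is then comparable to $d(y,\Phi_tx)$. So \eqref{eq:weight} and \eqref{eq:sob} prove (1).

For (2) we may take $d$ invariant under the flow. For a small fixed $r_0$, choose $f^1,\dots,f^{2m}$ bounded in $C^\infty$ and vanishing at $x$, which on the ball $B(x,2r_0)$ are the transverse coordinates of a flow box. We arrange that each $y\in B(x,r_0)$ lies within $C\max_j|f^j(y)|$ of a point $\Phi_{t''}x$ with $|t''|\leq t_0/2$.

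Since $s\langle t\rangle\leq Ch^{1/2-\delta}$, the bound \eqref{eq:weight} for the embedding shows that $u$ is $O(h^\infty)$, with all derivatives, outside $B(\Phi_tx,r_0)$. Now repeat the moment estimate with $f$ equal to one of $f^1,\dots,f^{2m}$. The function $Rf_t$ vanishes on $B(\Phi_tx,2r_0)$. Hence the differential operators $\Delta^l((Rf_t)G_0)$ contribute only $O(h^\infty)M_j$ to \eqref{eq:deriv}. The remaining part of $G$ lies in $s\cN$, so
\[
|M_N'|\leq CsM_{N-1}+O(h^\infty).
\]
As $s|t|\leq1$, this gives $M_N\leq C_Ns^{-n/2}$. By the first inequality in \eqref{eq:weight}, $u(t,y)=O(h^\infty)$ unless $\Phi_{-t}y\in B(x,r_0)$ and $|f^j(\Phi_{-t}y)|\leq h^\delta$ for all $j$. This proves (2).
\end{proof}

\subsection{Iteration along chains}

\begin{prop}\label{prop:chain}
Let $\chi$ be a cutoff, $\delta\in(0,\frac12)$, $\varepsilon=h^\delta$ and $t_0\leq t\leq h^{-1}$. The following estimates are uniform in $x$ and $t$.
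\begin{enumerate}
\item $K^\chi_t(x,x)=O(h^\infty)$ if $t<T_\varepsilon(x)$.
\item If the flow is isometric, then $K^\chi_t(x,x)=O(h^\infty)$ unless there is a $t'$ with
\[
|t'-t|\leq\tfrac12t_0\lceil\varepsilon t\rceil,\qquad d(\Phi_{t'}x,x)\leq C(\varepsilon+\varepsilon^2t).
\]
Any such $t'$ lies in $[t/2,3t/2]$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), write $t=N\tau$ with $\tau\in[t_0,2t_0]$. Choose a cutoff $\chi_1$ with $\chi_1\chi=\chi$. Then $\chi(P)e^{-itD}=U_N\cdots U_1$, where
\[
U_1=\chi(P)e^{-i\tau D},\qquad U_j=\chi_1(P)e^{-i\tau D}\quad(j\geq2).
\]
Define $U_j'$ by setting the kernel of $U_j$ equal to zero outside
\[
\Gamma=\{(y,y'):d(y,\Phi_\tau y')\leq\varepsilon\}.
\]
All these kernels are $O(s^{-n})$. By Proposition \ref{prop:kernel}(1), the kernel of $U_j-U_j'$ is $O(h^\infty)$. On $L^2$ we thus have $\|U_j\|\leq1$ and $\|U_j'\|\leq1+O(h^\infty)$.

Expand $U_N\cdots U_1-U_N'\cdots U_1'$ as a telescoping sum of $N=O(h^{-1})$ terms. In each term, estimate the first factor from $L^1$ to $L^2$, the last from $L^2$ to $L^\infty$, and the others on $L^2$. This shows that the kernel of the difference is $O(h^\infty)$. The kernel of $U_N'\cdots U_1'$ at $(x,x)$ is an integral over closed $\varepsilon$-chains at $x$ of duration $t$. There are none if $t<T_\varepsilon(x)$.

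For (2), take $N=\lceil\varepsilon t\rceil$ and $\tau=t/N\leq h^{-\delta}$. Argue in the same way, with $\Gamma$ the exceptional set in Proposition \ref{prop:kernel}(2). In an invariant distance, the errors in position and time of the $N$ steps simply add.
\end{proof}

\section{Eta remainder asymptotics}\label{s:eta}

Fix a cutoff $\chi$. Let $\psi_j$ be an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_j$. Consider the positive measure
\[
\mathfrak m_x=s^n\sum_j\chi(\lambda_j)|\psi_j(x)|^2\delta_{\lambda_j}.
\]
Its Fourier transform is $\hat{\mathfrak m}_x(r)=\int e^{-ir\lambda}d\mathfrak m_x=s^n\tr K^\chi_{sr}(x,x)$.

\subsection{The smoothed spectral density}

Let $\vartheta\in C_c^\infty(-2t_0,2t_0)$ be real, even and equal to $1$ on $[-t_0,t_0]$. Define the real function $p_x$ by $\hat p_x(r)=\vartheta(sr)\hat{\mathfrak m}_x(r)$.

\begin{lem}\label{lem:p}
The distributions $\chi u_{j,x}$ are smooth functions, bounded in $\cS(\RR)$. Uniformly in $x$,
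\[
p_x=\chi\cdot\bigl(\varrho(x)+su_{1,x}+s^2u_{2,x}\bigr)+O(s^3)\quad\text{in }\cS(\RR).
\]
\end{lem}

\begin{proof}
Since $2t_0<T_0$, we have $d(x,\Phi_tx)\geq c|t|$ for $|t|\leq2t_0$. Proposition \ref{prop:kernel}(1), applied to the functions $\lambda^l\chi$, therefore gives
\begin{equation}\label{eq:decay}
|\partial_r^l\hat p_x(r)|\leq C_{l,N}\langle r\rangle^{-N}\qquad\text{for all }l,N.
\end{equation}
Next apply Proposition \ref{prop:local}(1) to $\lambda^l\chi e^{-ir\lambda}$, and recall that $\vartheta(sr)=1$ unless $s|r|\geq t_0$. For each $l$ and $N$ this gives an $N_0$ with
\begin{equation}\label{eq:growth}
\Bigl|\partial_r^l\Bigl(\hat p_x-\sum_{j<N}s^j\widehat{\chi u_{j,x}}\Bigr)(r)\Bigr|\leq Cs^N\langle r\rangle^{N_0}.
\end{equation}
Both bounds hold for all $s$ in some interval $(0,s_0]$.

Suppose that $\partial_r^l\widehat{\chi u_{i,x}}$ decays rapidly for all $i<j$. Use \eqref{eq:growth} with $N=j+1$ and $s=s_0\langle r\rangle^{-M}$, and divide by $s^j$. Together with \eqref{eq:decay}, this gives $\partial_r^l\widehat{\chi u_{j,x}}=O(\langle r\rangle^{N_0-M})$ for every $M$. The first claim follows by induction.

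The left side of \eqref{eq:growth} is thus also $O(\langle r\rangle^{-\infty})$, uniformly in $s$. For $N=6$, the geometric mean of the two bounds is $O(s^3\langle r\rangle^{-\infty})$. With Proposition \ref{prop:local}(3), this proves the expansion.
\end{proof}

\subsection{Tauberian argument}

\begin{prop}\label{prop:point}
Let $T=T(x,h)\in[t_0,h^{-1}]$. Suppose that $K^\chi_t(x,x)=O(h^\infty)$ uniformly for $x\in X$ and $t_0\leq t<T$. Then
\[
\bigl|h^m\eta_h(x)+\tfrac12\varrho(x)\kappa(x)\bigr|+h^mk_h(x)\leq\frac{2\pi\varrho(x)}T\bigl(1+Ch^{1/2}\bigr)+Ch .
\]
\end{prop}

\begin{proof}
We have
\[
\int_1^\infty\phi_t\frac{dt}{\sqrt{\pi t}}=\sgn-\erf=\chi\sgn+\zeta,
\]
where $\zeta=(1-\chi)\sgn-\erf$ is an odd Schwartz function. Parts (1) and (2) of Proposition \ref{prop:local}, with the parity of the $u_{j,x}$, give
\[
s^n\eta_h(x)=s\int_0^1u_{1,x}(\phi_t)\frac{dt}{\sqrt{\pi t}}+s\,u_{1,x}(\zeta)+\int\sgn\,d\mathfrak m_x+O(s^3).
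\]
By Lemma \ref{lem:p} and parity,
\[
\int\sgn\cdot p_x\,d\lambda=s\int\sgn\cdot\chi u_{1,x}\,d\lambda+O(s^3).
\]
Since $\chi u_{1,x}$ is smooth, dominated convergence shows that
\[
u_{1,x}(\zeta)+\int\sgn\cdot\chi u_{1,x}\,d\lambda=\int_1^\infty u_{1,x}(\phi_t)\frac{dt}{\sqrt{\pi t}} .
\]
Combining these with Proposition \ref{prop:u1}, we find
\begin{equation}\label{eq:reduce}
s^n\eta_h(x)+\tfrac s2\varrho\kappa=\Upsilon+O(s^3),\qquad\Upsilon=\int\sgn\,(d\mathfrak m_x-p_x\,d\lambda).
\end{equation}

Beurling's function $\mathsf B$ is entire of exponential type $2\pi$ and bounded on $\RR$. It satisfies $\mathsf B\geq\sgn$ and $\int(\mathsf B-\sgn)=1$; see \cite{Va}. Put $b_\pm(\lambda)=\pm\mathsf B(\pm T\lambda/2\pi s)$. Then
\[
b_-\leq\sgn\leq b_+,\qquad\pm b_\pm(0)\geq1,\qquad\int|b_\pm-\sgn|\,d\lambda=\frac{2\pi s}T .
\]
The distributions $\hat b_\pm$ are supported in $|r|\leq T/s$, and on $|r|\geq1$ they are uniformly bounded functions. The smooth function $\hat{\mathfrak m}_x-\hat p_x$ vanishes for $|r|\leq t_0/s$. It is $O(h^\infty)$ for $|r|\leq T/s$, by the hypothesis and the identity $K^\chi_{-t}(x,x)=K^\chi_t(x,x)^*$. Hence
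\[
\int b_\pm\,(d\mathfrak m_x-p_x\,d\lambda)=O(h^\infty).
\]
As $\mathfrak m_x$ is positive, it follows that
\[
\pm\Upsilon+\mathfrak m_x(\{0\})\leq\int|b_\pm-\sgn|\,p_x\,d\lambda+O(h^\infty)\leq\frac{2\pi s}T(\varrho+Cs)+O(h^\infty).
\]
The last step uses Lemma \ref{lem:p}. Now insert this in \eqref{eq:reduce} and divide by $s$. The claim follows, since $\mathfrak m_x(\{0\})=s^nk_h(x)$ and $s^{n-1}=h^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:chain}(1), we may apply Proposition \ref{prop:point} with $T=\min\{T_\varepsilon(x),h^{-1}\}$. Then $T^{-1}\leq T_\varepsilon^{-1}+h$. Integrate over $X$ and use \eqref{eq:rho}.
\end{proof}

\section{Examples of recurrence}\label{s:ex}

Since $T_\varepsilon\geq t_0$, Theorem \ref{thm:main} implies, for every $T>0$ and $\varepsilon=h^\delta$,
\begin{equation}\label{eq:level}
|\cR(h)|\leq\mathsf VT^{-1}+O\bigl(\vol\{T_\varepsilon\leq T\}+h^{1/2}\bigr).
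\end{equation}

\subsection{Anosov flows}

\begin{lem}\label{lem:anosov}
Let the Reeb flow be Anosov and $\ell>0$. For $\varepsilon$ small and all $T$,
\[
\vol\{T_\varepsilon\leq T\}\leq C\varepsilon^{2m}e^{(\mathtt h_{\rm top}+\ell)T}.
\]
\end{lem}

\begin{proof}
We use the Anosov closing lemma in the following form. A closed $\varepsilon$-chain of duration $t$ lies within $C\varepsilon$ of a closed orbit of period at most $(1+C\varepsilon)t$.

We recall the argument. The stable and unstable bundles span $\ker a$; give them norms adapted to the flow. The Poincar\'e map between the small discs $\exp_{x_{j-1}}(\ker a)$ and $\exp_{x_j}(\ker a)$ has the form $v\mapsto L_jv+\Psi_j(v)$. Here $L_j$ is linear, preserves the splitting, and uniformly contracts one summand and expands the other. Moreover $\Psi_j(0)=O(\varepsilon)$, and the Lipschitz constant of $\Psi_j$ is small when $\varepsilon$ and the discs are small. On $N$-periodic sequences, the map $(v_j)\mapsto(v_j-L_jv_{j-1})$ is inverted by geometric series. The inverse is bounded in the supremum norm independently of $N$. The contraction principle gives a periodic solution of $v_j=L_jv_{j-1}+\Psi_j(v_{j-1})$ with $v_j=O(\varepsilon)$. Its transit times are $\tau+O(\varepsilon)$, as required.

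The number of closed orbits of period at most $T$ grows with exponential rate $\mathtt h_{\rm top}$ \cite{Bo}. The $C\varepsilon$-neighborhood of each has volume $O(T\varepsilon^{2m})$. Summing over the orbits of period at most $(1+C\varepsilon)T$ proves the lemma.
\end{proof}

\subsection{Elliptic flows}

On $E(\mathbf a)/\ZZ_q$ the Reeb flow is $\Phi_t[z]=[e^{ia_0t}z_0,\dots,e^{ia_mt}z_m]$, which is isometric. Let $r(x)=\min_j|z_j|$ for $x=[z]$. The group acts on each coordinate by $q$-th roots of unity. So \eqref{eq:dio} gives, for $\nu'>\nu$ and $t\geq t_0/2$,
\begin{equation}\label{eq:lens}
d(\Phi_tx,x)\geq c\,r(x)\dist\Bigl(\frac{qt}{2\pi}\mathbf a,\ZZ^{m+1}\Bigr)\geq c'\,r(x)\,t^{1-\nu'},
\end{equation}
as in \cite[\S5.2]{S4}. Each set $\{z_j=0\}$ has codimension two, so $r^{-p}$ is integrable for $p<2$.

Ellipsoids also show that our constant is sharp.

\begin{prop}\label{prop:sharp}
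Equip the ellipsoids $E(a_0,a_1)$ with torus invariant contact metrics depending smoothly on $(a_0,a_1)$, and take $A_0$ trivial. Here $\mathsf V=2\pi/(a_0a_1)$.
\begin{enumerate}
\item If $a_1/a_0$ is rational, then $\limsup_{h\to0}|\cR(h)|=\int_Xd\mathsf v/T_{\rm per}$.
\item For a residual set of $(a_0,a_1)$, there is a sequence of pairs $(h,T)$ along which $T\to\infty$, $T=o(|\ln h|)$,
\[
T\vol S^e_{T,h^{1/4}}\to0\qquad\text{and}\qquad\liminf T|\cR(h)|\geq\mathsf V .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For these metrics $R^\flat=a$, $\mu_1=\kappa=1$, and $R$ is Killing. Put $k=h^{-1}$. In flow invariant frames, the computation giving \eqref{eq:Z} shows that
\[
D=\sigma_0\xi+D'-\tfrac14,\qquad\xi=k-i\operatorname{Lie}_R .
\]
Here $D'$ anticommutes with $\sigma_0$, and $\xi$ commutes with both. Thus $(D+\frac14)^2$ commutes with $\pi_-$. If $Du=0$, it follows that $\|D\pi_-u\|\leq\frac12\|\pi_-u\|$. Lemma \ref{lem:gap} then forces $\pi_-u=0$, and hence $\xi u=\frac14u$.

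Let $a_1/a_0$ be rational, and let $T_*$ be the period of the generic orbit. The map $\Phi_{T_*}$ acts on spinors by $\pm1$. So for large $k$, the operator $D$ is invertible unless $k$ lies in a fixed coset of $(2\pi/T_*)\ZZ$. Between consecutive points of this coset, the variation formula of \cite{APS} gives
\[
|\partial_k\eta|=\frac k{2\pi^2}\int_Xa\wedge da=\frac{k\mathsf V}\pi .
\]
Across such an interval, $k\cR=\eta-k\mathsf E$ therefore varies by $2k\mathsf V/T_*+O(1)$. Near one of its ends, $D$ is invertible and $|\cR(h)|\geq\mathsf V/T_*-O(h)$. Together with Corollary \ref{cor:DG}, proved below, this gives (1).

For $j\in\mathbb N$, consider the pairs $(a_0,a_1)$ for which there exist $T>j$ and $h<e^{-jT}$ with
\[
T|\cR(h)|>(1-1/j)\mathsf V,\qquad T\vol S^e_{T,h^{1/4}}<1/j .
\]
Every pair with rational ratio and $T_*>j+1$ has this property. Indeed, take $T=T_*-1$ and a small $h$ as above; the recurrence set shrinks to at most two orbits as $h\to0$. Nearby pairs have the property too, since $\eta$ is continuous where $D$ is invertible and the volume is upper semicontinuous. So the property holds on a dense open set. Baire's theorem gives (2).
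\end{proof}

\subsection{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{cor:DG}]
Closed chains of bounded duration have a bounded number of steps. As $\varepsilon\to0$ they subconverge to closed orbits. Hence $\liminf_{\varepsilon\to0}T_\varepsilon\geq T_{\rm per}$. Apply Theorem \ref{thm:main} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Take $\delta'\in(\delta,\frac12)$ close to $\frac12$. A closed $h^{\delta'}$-chain at $x$ of duration $t=N\tau\leq T$ gives
\[
d(\Phi_tx,x)\leq h^{\delta'}\sum_{j<N}\operatorname{Lip}(\Phi_{j\tau})\leq Ch^{\delta'}e^{(\Lambda_{\max}+\ell/2)T}.
\]
In case (1) this is $o(h^\delta)$. Since $t\geq t_0$, it forces $t\geq T_0/2$ for small $h$. Thus $\{T_{h^{\delta'}}\leq T\}\subset S_{T,\varepsilon}$, and \eqref{eq:level} applies.

In case (2) we may assume $T\leq h^{-\beta}$, since $S_{T,\varepsilon}$ increases with $T$. If $d\Phi_t$ is bounded, the displacement above is $O(h^{\delta'-\beta})=o(h^\delta)$, and we conclude as before.

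If the flow is isometric, use Proposition \ref{prop:chain}(2) with $\delta'$. The displacement there is $O(h^{\delta'}+h^{2\delta'-\beta})=o(h^\delta)$. Outside $S_{T,\varepsilon}$, Proposition \ref{prop:point} therefore applies with the time
\[
T_1=\max\bigl\{t_0,\ T-\tfrac12t_0\lceil h^{\delta'}T\rceil\bigr\}.
\]
This time satisfies $(1+Ch^{1/2})T_1^{-1}\leq T^{-1}+O(T^{-2}+h^{2\delta'})$. On $S_{T,\varepsilon}$ we use the time $t_0$, for which the hypothesis is empty. Integration over $X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anosov}]
In \eqref{eq:level} take $T=2m\delta|\ln h|/(\mathtt h_{\rm top}+2\ell)$. By Lemma \ref{lem:anosov}, the volume term is bounded by a positive power of $h$. Hence
\[
\limsup_{h\to0}|\ln h|\,|\cR(h)|\leq\frac{\mathtt h_{\rm top}+2\ell}{2m\delta}\,\mathsf V .
\]
Let $\delta\to\frac12$ and $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lens}]
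Let $\varepsilon=h^\delta$, $\nu'>\nu$ and $p=\min\{1/(\nu'-1),2/\nu'\}$. Note that $p<2$. By Proposition \ref{prop:chain}(2) and \eqref{eq:lens}, we have $K_t^\chi(x,x)=O(h^\infty)$ for $t_0\leq t\leq h^{-1}$, unless $r\,t^{1-\nu'}\leq C(\varepsilon+\varepsilon^2t)$. Where $r\geq\varepsilon$, this inequality forces
\[
t\geq c\min\bigl\{(r/\varepsilon)^{1/(\nu'-1)},(r/\varepsilon^2)^{1/\nu'}\bigr\}\geq c'(r/\varepsilon)^p .
\]
Where $r<\varepsilon$ we use the time $t_0$. So Proposition \ref{prop:point} applies everywhere with $T^{-1}\leq C(\varepsilon/r)^p+h$. Integration gives $\cR(h)=O(h^{\delta p})$. Let $\delta\to\frac12$ and $\nu'\to\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
The flow is $\Phi_t(y,\xi)=(y+t\xi,\xi)$, with $\xi\in S^m$. Along a closed $\varepsilon$-chain at $(y,\xi)$ of duration $t\leq T$, the direction changes by $O(\varepsilon t)$. Hence $|t\xi-v|\leq C\varepsilon t^2$ for some $v\in\ZZ^{m+1}$. If $\varepsilon T$ is small, then $0<|v|\leq2T$, and $\xi$ lies within $C\varepsilon T$ of $v/|v|$. Therefore
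\[
\vol\{T_\varepsilon\leq T\}\leq CT^{m+1}(\varepsilon T)^m .
\]
With $T=\varepsilon^{-m/(2m+2)}$ the right side is $CT^{-1}$. Apply \eqref{eq:level} and let $\delta\to\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I, III}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69; 79 (1976), 71--99.

\bibitem{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 2004.

\bibitem{BF} J.-M. Bismut and D. S. Freed, \emph{The analysis of elliptic families. II}, Comm. Math. Phys. 107 (1986), 103--163.

\bibitem{Bo} R. Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. 94 (1972), 1--30.

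\bibitem{CG} Y. Canzani and J. Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent. Math. 232 (2023).

\bibitem{DG} J. J. Duistermaat and V. W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations 24 (1999), 2279--2295.

\bibitem{MM} X. Ma and G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. 240 (2002), 651--664.

\bibitem{S1} N. Savale, \emph{Asymptotics of the eta invariant}, Comm. Math. Phys. 332 (2014); arXiv:1403.7020.

\bibitem{S2} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, Anal. PDE 10 (2017); arXiv:1511.08545.

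\bibitem{S3} N. Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, Geom. Funct. Anal. 28 (2018); arXiv:1806.10956.

\bibitem{S4} N. Savale, \emph{Hyperbolicity, irrationality exponents and the eta invariant}, arXiv:2009.07549.

\bibitem{S5} N. Savale, \emph{Quantitative version of Weyl's law}, arXiv:2303.01407.

\bibitem{Ta} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007), 2117--2202.

\bibitem{Ts} C.-J. Tsai, \emph{Dirac spectral flow on contact three manifolds I: eigensection estimates and spectral asymmetry}, arXiv:1307.4604.

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\bibitem{Vo} A. V. Volovoy, \emph{Improved two-term asymptotics for the eigenvalue distribution function of an elliptic operator on a compact manifold}, Comm. Partial Differential Equations 15 (1990), 1509--1563.

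\end{thebibliography}
\end{document}
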